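\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket,fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title{Irregular conformal blocks and Painlev\'e $\tau$ functions at infinity:\\ all ten regimes and arbitrary central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
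\maketitle

\begin{abstract}
Nagoya and Nakagawa proved one expansion at $t=\infty$ in terms of $c=1$ irregular conformal blocks for each of the fifth and fourth Painlev\'e $\tau$ functions. We treat all ten large-time regimes of $\mathrm{P_I},\dots,\mathrm{P_V}$. In each regime we define a Virasoro conformal block of arbitrary central charge and prove bilinear relations of blow-up type with explicit coefficients. For $c=1$ we deduce that the Fourier series of the blocks is a formal $\tau$ function. We also construct ramified irregular vertex operators of every half-integer rank. In particular, we prove the expansions of the third and second Painlev\'e $\tau$ functions conjectured by Nagoya in 2018.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Virasoro vertex operators}

Conformal blocks are matrix elements of vertex operators between modules over the Virasoro algebra. An irregular singular point is described by a vector with
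\[
L_n\ket{\Lambda}=\Lambda_n\ket{\Lambda}\quad(n\ge r),\qquad \Lambda_n=0\quad(n>2r).
\]
The module $M^{[r]}_\Lambda$ induced from this vector is the irregular Verma module. A vertex operator of weight $\Delta$ satisfies
\begin{equation}\label{eq:comm}
[L_n,\Phi(z)]=z^n\bigl(z\partial_z+(n+1)\Delta\bigr)\Phi(z).
\end{equation}

For $\Lambda_{2r}\neq0$, Nagoya \cite{N15} proved the existence and uniqueness of vertex operators between irregular Verma modules, and Nagoya and Nakagawa \cite{NN} obtained them as degeneration limits. In the ramified case $\Lambda_{2r}=0\ne\Lambda_{2r-1}$ the expected form is
\begin{equation}\label{eq:ram}
\Phi(z)\ket{\Lambda}=z^\alpha\exp\Bigl(\sum_{i=1}^{2r-1}\beta_iz^{-i/2}\Bigr)\sum_{n\ge0}v_nz^{n/2},
\qquad v_0=\ket{\Lambda},\quad v_n\in M^{[r]}_\Lambda .
\end{equation}
Here \eqref{eq:comm} leaves infinitely many constants free. In \cite[Section 3]{N18} it was conjectured that they are fixed by polynomial interpolation from the degenerate weights.

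A parallel approach, begun by Gaiotto and Teschner \cite{GT}, expands an irregular vector in a module of lower rank. The vector of rank $5/2$ was proposed in \cite{PP} and constructed in \cite{IILZ}. Irregular vectors of all ranks were constructed in \cite{N26a}.

\subsection{Main results}

Our first result is the construction of the ramified operators.

\begin{theorem}\label{main1}
Let $\Lambda_{2r}=0\neq\Lambda_{2r-1}$. There is a unique family $\Phi^{\Delta,\beta}(z)$ of operators satisfying \eqref{eq:comm} and \eqref{eq:ram} with $\beta_{2r-1}=\beta$ that is polynomial in $c,\Delta,\beta,\Lambda_n,\Lambda_{2r-1}^{-1}$ and for which the singular vectors decouple at the values listed in Theorem \ref{thm:vo}.
\end{theorem}

The idea is that near the point $z$ the rest of the sphere looks like an irregular singularity of rank one. In the same way, near a double zero of the classical stress tensor it looks like a singularity of rank two. These two local models give a Virasoro definition of a block $Z(\nu;s)$ in each of the ten large-time regimes found by Bonelli, Lisovyy, Maruyoshi, Sciarappa and Tanzini \cite{BLMST}; see Table \ref{tab} and Definition \ref{def:block}.

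\begin{theorem}\label{main2}
Let $b^2\neq0,-1$, and let $Z^{(1)},Z^{(2)}$ be the blocks of any one of the ten regimes, with the central charges \eqref{eq:param}. For the explicit finite products $C_k$ in \eqref{eq:Ck}, the sums
\[
\cD_n=\sum_{k}C_k\,\partial_h^n\Bigl[Z^{(1)}\bigl(\nu+\tfrac{kb}{2};s+bh\bigr)\,Z^{(2)}\bigl(\nu-\tfrac{k}{2b};s-\tfrac hb\bigr)\Bigr]_{h=0},
\]
taken over all even or over all odd integers $k$, satisfy the bilinear equations \eqref{eq:D13} and \eqref{eq:D4}.
\end{theorem}

Bonelli, Shchechkin and Tanzini \cite{BST} use relations of this kind to define quantum Painlev\'e $\tau$ functions; see also \cite{GMS} for $\mathrm{P_{III}}(D_8)$. We state the relations in our own normalization. The proof follows the Neveu--Schwarz method of Bershtein and Shchechkin \cite{BS}, which rests on \cite{BBFLT}. Nagoya \cite{N26b} extended that method to irregular modules. He obtained the bilinear operators in the two regimes of \cite{NN} and left the determination of the coefficients open. We compute them in Lemmas \ref{lem:inner} and \ref{lem:outer}.

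\subsection{Painlev\'e equations and $\tau$ functions}

Gamayun, Iorgov and Lisovyy \cite{GIL} discovered that the sixth Painlev\'e $\tau$ function is a Fourier series of $c=1$ conformal blocks. The case $b=1$ of Theorem \ref{main2} leads to the corresponding statement at infinity.

\begin{theorem}\label{main3}
Let $c=1$. In each of the ten regimes,
\[
\tau=\sum_{n\in\Z}e^{2\pi\ii n\eta}\,C(\nu+n)\,Z(\nu+n;s)
\]
is a formal $\tau$ function of the corresponding Painlev\'e equation. Here $C$ is the product of Barnes $G$ functions given in Section \ref{sec:exp}.
\end{theorem}

Two of the cases are the expansions conjectured in \cite[Conjectures 3.10 and 3.12]{N18}. In our normalization they read as follows.

\begin{corollary}\label{cor}
Let $c=1$ and $\nu_n=\nu+n$. The series
\begin{align*}
\tau_{\mathrm{III}}&=t^{-\theta_1\theta_2}e^{-t/2}\sum_{n\in\Z}e^{2\pi\ii n\eta}\,8^{-\nu_n^2}\prod_\pm G\bigl(1+\nu_n\pm\tfrac{\theta_1+\theta_2}{2}\bigr)\\
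&\hspace{45mm}\times\bigl\langle\tfrac{(\theta_1-\theta_2)^2}{4}\big|\Phi^{(\theta_1+\theta_2)^2/4,\,4\nu_n}(1/t)\big|(1,0)\bigr\rangle,\\
\tau_{\mathrm{II}}&=t^{-\theta^2/2}\sum_{n\in\Z}e^{2\pi\ii n\eta}\,8^{-\nu_n^2}\prod_\pm G\bigl(1+\nu_n\pm\tfrac{\theta}{2}\bigr)
\bigl\langle0\big|\Phi^{\theta^2/4,\,4\nu_n/3}(-2^{1/3}/t)\big|(0,1,0)\bigr\rangle
\end{align*}
are formal $\tau$ functions of $\mathrm{P_{III}}(D_6)$ and $\mathrm{P_{II}}$.
\end{corollary}

Three cases of Theorem \ref{main3} were known. The regimes $\mathrm{IV}_b$ and $\mathrm V_b$ are the theorems of \cite{NN}. The regime I, conjectured in \cite{PP,IILZ}, is obtained through topological recursion in the recent preprint \cite[Corollary 10.7]{AD}. To our knowledge the other cases are new, as are Theorem \ref{main1} and Theorem \ref{main2} for $b^2\ne1$. All our statements concern formal series. We do not prove that they are asymptotic to actual solutions.

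Section 2 constructs the vertex operators and Section 3 defines the blocks. Section 4 proves the bilinear relations, and Section 5 derives the Painlev\'e equations from them. A lifting lemma used throughout is proved in the Appendix.

\section{Vertex operators}

\subsection{Irregular Verma modules}

Given a small parameter $\ep$, put $\K=\C((\ep^{1/N}))$ with $N$ sufficiently divisible, and $E_\K=E((\ep^{1/N}))$ for a vector space $E$. We write $o(1)$ for a series with only positive powers of $\ep$.

Let $A(w)=\sum A_nw^{-n-h}$ be a field, and let $g$ be a Laurent series in $1/w$ over $\K$ whose coefficients tend to zero. We denote by $A[g]$ the coefficient of $w^{-1}$ in $gA$. This applies to rational functions whose finite poles are $o(1)$; they are always expanded at infinity. Under a M\"obius change of coordinate, $A$ is an $h$-differential and $g$ is a $(1-h)$-differential. In particular $T[X]$ is defined for the stress tensor $T$ and a vector field $X$.

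The following fact is a form of \cite[Lemma 2.22]{N15}.

\begin{lemma}\label{lem:symbol}
Suppose that the largest $m$ with $\Lambda_m\ne0$ is $2r$ or $2r-1$. Filter $M^{[r]}_\Lambda$ by giving $L_n$ $(n<r)$ the degree $m/2-n$. The associated graded space is the polynomial ring in the symbols $p_n$ of these $L_n$, and $L_{m-n}-\Lambda_{m-n}$ has the symbol $(m-2n)\Lambda_m\,\partial/\partial p_n$.
\end{lemma}

\begin{proof}
Put $\Lambda_n=0$ for $n<r$, and give every $\tilde L_n=L_n-\Lambda_n$ the degree $m/2-n$. Then $[\tilde L_i,\tilde L_j]=(i-j)\Lambda_m\delta_{i+j,m}$ up to terms of lower degree. Now apply the PBW theorem.
\end{proof}

The next lemma is a variant of the existence argument for Airy structures \cite{KS}.

\begin{lemma}\label{lem:lift}
Let $E$ be a superspace filtered by $\frac12\Z_{\ge0}$, with $\operatorname{gr}E=A\otimes\C[p_1,p_2,\dots]$. Here $\dim A<\infty$, and the $p_j$ are even or odd variables of degrees $d_j>0$ with $d_j\to\infty$. Let $\ell_j$ be $\C[[\ep^{1/N}]]$-linear operators on $E[[\ep^{1/N}]]$ such that
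\begin{enumerate}
\item[(i)] the reduction $\bar\ell_j$ at $\ep=0$ lowers the degree by $d_j$, and its symbol is a nonzero multiple of $\partial/\partial p_j$;
\item[(ii)] $\ell_ju\to0$ as $j\to\infty$, for each $u$;
\item[(iii)] the $\K$-span of the $\ell_j$ is closed under the supercommutator.
\end{enumerate}
Then the joint kernel of the $\ell_j$ in $E_\K$ has dimension $\dim A$, and every vector killed by all $\bar\ell_j$ lifts to it. The construction of the lift divides only by integers and by the multiples in (i).
\end{lemma}

\subsection{Ramified irregular vertex operators}\label{sec:vo}

For $v$ in the Verma module $M_\Delta$, let $\bra v$ be the functional on $M^{[1]}_\Lambda$ determined by $\braket{\Delta|\Lambda}=1$ and $\bra{L_nv}=\bra vL_{-n}$.

Put $c=13-6(u+u^{-1})$ and $\Delta_{k,l}=((ku-l)^2-(u-1)^2)/4u$. The module $M_{\Delta_{k,l}}$ has a singular vector $v_{k,l}$ of level $kl$. By the Feigin--Fuchs formula \cite{FF,AF}, its image in $\C[L_{-1},L_{-2}]$, obtained by setting $L_{-n}=0$ for $n\ge3$, is
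\begin{equation}\label{eq:FF}
\prod_{i,j}\bigl(L_{-1}-(iu^{1/2}+ju^{-1/2})L_{-2}^{1/2}\bigr),
\end{equation}
where $i=k-1,k-3,\dots,1-k$ and $j=l-1,l-3,\dots,1-l$. The descendants $\Phi(v,z)$, $v\in M_\Delta$, of a vertex operator are defined by derivatives and normally ordered products with $T$. Following \cite{N18}, we call $\Phi$ \emph{singular} if $\Delta=\Delta_{k,l}$ and $\Phi(v_{k,l},z)=0$.

\begin{theorem}\label{thm:vo}
Let $\Lambda_{2r}=0\ne\Lambda_{2r-1}$. There is a unique family $\Phi^{\Delta,\beta}(z)$ satisfying \eqref{eq:comm} and \eqref{eq:ram} with $\beta_{2r-1}=\beta$ and with the following two properties. The quantities $\alpha,\beta_i,v_n$ are polynomial in $c,\Delta,\beta,\Lambda_r,\dots,\Lambda_{2r-1},\Lambda_{2r-1}^{-1}$. The operator is singular whenever
\begin{equation}\label{eq:beta}
\Delta=\Delta_{k,l},\qquad \beta=\frac{2}{2r-1}\,\Lambda_{2r-1}^{1/2}\,(iu^{1/2}+ju^{-1/2}),
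\end{equation}
with $i,j$ as in \eqref{eq:FF}. Moreover, if $u\notin\mathbb Q$, these $kl$ operators are the only singular operators of the form \eqref{eq:ram}.
\end{theorem}

\begin{proof}
For later use, Steps 1 and 2 include the unramified case. Let $m\in\{2r-1,2r\}$ be as in Lemma \ref{lem:symbol}, put $n_0=m-r+1$, and fix $\lambda\in\C$. Put $\Lambda'=\Lambda$, except that $\Lambda'_r=\Lambda_r+\lambda$ if $m=2r$. The small parameter is $z$.

\medskip\noindent\textbf{Step 1. An invariant vector.}
Let $M=M^{[r]}_{\Lambda'}$ carry the coordinate $y$, and let $W=M^{[1]}_{(\lambda,\Lambda_m)}$ carry the coordinate
\[
w=\frac1{\gamma(y-z)},\qquad\gamma=z^{-1-m/2}.
\]
For $X\in y^{r+1}\K[y,(y-z)^{-1}]\partial_y$ put
\[
\ell(X)=T[X]\otimes1+1\otimes T[X]-\Lambda(X),\qquad \Lambda(X)=\Res_{y=0}X(y)\sum_{n\ge r}\Lambda_ny^{-n-2}.
\]
Then $[\ell(X),\ell(X')]=-\ell([X,X'])$. Indeed, the two central terms cancel by the residue theorem, and $\Lambda$ vanishes on commutators.

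The vector fields divisible by $y^{n_0+1}$ form an ideal with the basis
\[
X_n=y^{n+1}\partial_y\quad(n\ge n_0),\qquad X_j'=-\gamma^{-j-1}(y/z)^{n_0+1}(y-z)^{-j}\partial_y\quad(j\ge1).
\]
We have $(y-z)^{n+1}\partial_y=-\gamma^{-n}w^{1-n}\partial_w$ and $y/z=1+z^{m/2}/w$. Hence
\[
\ell(X_n)=(L_n-\Lambda_n)\otimes1+O(z^{n-m/2}),\qquad
\ell(X'_j)=1\otimes(L_{j+1}-\delta_{j,1}\Lambda_m)+o(1).
\]
By Lemmas \ref{lem:symbol} and \ref{lem:lift}, the joint kernel of these operators in $(M\otimes W)_\K$ is spanned by one vector $\Omega=\ket{\Lambda'}\otimes\ket{(\lambda,\Lambda_m)}+o(1)$. Its coefficients are polynomial in the parameters and $\Lambda_m^{-1}$.

\medskip\noindent\textbf{Step 2. Dependence on $z$.}
Put $\nabla=\partial_z-1\otimes(\gamma L_1-\gamma^{-1}\partial_z\gamma\,L_0)$. The subtracted term is $T[(\partial_zw)\partial_w]$, so $[\nabla,\ell(X)]=\ell(\partial_zX)$, with the derivative taken at fixed $y$. Therefore $\nabla\Omega=g\Omega$ with a scalar $g=-\gamma(\lambda+o(1))$.

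If $m=2r$, then $\ell(X_r)$ also acts on $\Omega$ by a scalar. This scalar is constant because $\ell(X_r)$ commutes with $\nabla$. Its value at $z=0$ is $\Lambda_r'-\Lambda_r-\lambda=0$.

Multiply $\Omega$ by $\exp(-\int g\,dz)$ and put $F(v)=(1\otimes\bra{\gamma^{L_0}v})\Omega$. For $X=\sum x_n(y-z)^{n+1}\partial_y$ as in Step 1, the equations $\nabla\Omega=\ell(X)\Omega=0$ become
\begin{equation}\label{eq:ward}
F(L_{-1}v)=\partial_zF(v),\qquad \bigl(T[X]-\Lambda(X)\bigr)F(v)=F\Bigl(\sum x_nL_nv\Bigr).
\end{equation}
For $v=\ket\Delta$ and $X=y^{n+1}\partial_y$, $n\geq r$, these are the conditions for $\Phi(z)\ket\Lambda=F(\ket\Delta)$ to extend by \eqref{eq:comm} to the induced module. For $m=2r-1$ we obtain a polynomial family of the form \eqref{eq:ram}, with $\beta=-2\lambda/m$. For $m=2r$ we obtain the irregular vertex operator of \cite{N15}, because that operator is determined by $\Lambda$, $\Delta$ and its leading exponential.

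\medskip\noindent\textbf{Step 3. Singular vectors.}
By the definition of descendants, the vectors $\Phi(v,z)\ket\Lambda$ also satisfy \eqref{eq:ward}. These identities determine $F$ from $F(\ket\Delta)$, by induction on the level using the $X'_j$. Hence $\Phi(v,z)\ket\Lambda=F(v)$.

The module $W$ is generated by the $L_n$ with $n\le0$. So $\bra{v_{k,l}}$ vanishes on $W$ as soon as it vanishes on $\ket{(\lambda,\Lambda_m)}$. By \eqref{eq:FF} this happens at the values \eqref{eq:beta}. The primary field $\Phi(v_{k,l},z)$ then kills the cyclic vector $\ket\Lambda$ and is therefore zero.

\medskip\noindent\textbf{Step 4. Uniqueness.}
Let $\Phi$ be any operator satisfying \eqref{eq:comm} and \eqref{eq:ram}. Let $\phi$ be the coefficient of $\ket\Lambda$ in $\Phi(z)\ket\Lambda$, and put $\zeta=\gamma^{-1}\partial_z\log\phi=\sum_{n\ge0}\zeta_nz^{n/2}$. For $v$ of level $d$ put $\bar F(v)=\gamma^{-d}\phi^{-1}\Phi(v,z)\ket\Lambda$. Then \eqref{eq:ward} reads
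\begin{gather*}
\bar F(L_{-1}v)=\zeta\bar F(v)+\cdots,\qquad \bar F(L_{-j}v)=\delta_{j,2}\Lambda_m\bar F(v)+\cdots\quad(j\ge2),\\
(L_n-\Lambda_n)\bar F(\ket\Delta)=\cdots\quad(n\ge r).
\end{gather*}
The omitted terms are linear in $\bar F$ and $z\partial_z\bar F$ and carry positive powers of $z$. By Lemma \ref{lem:symbol} and induction on the order and the level, $\zeta$ determines $\bar F$. The same induction gives
\[
\bar F(v)=\braket{v|(\zeta,\Lambda_m)}\ket\Lambda+o(1),
\]
where the coefficient of $z^{n/2}$ in the last term depends only on $\zeta_0,\dots,\zeta_{n-1}$.

Thus $\bar F(v_{k,l})=0$ forces $\zeta_0$ to be a root of \eqref{eq:FF} with $L_{-2}=\Lambda_m$. If the root is simple, the same equation determines every $\zeta_n$. For $u\notin\mathbb Q$ all roots are simple, which proves the last assertion. For such $u$, the points \eqref{eq:beta} with $l=1$ are Zariski dense in the $(\Delta,\beta)$ plane. Hence the polynomial family is unique.
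\end{proof}

\section{Irregular conformal blocks}

\subsection{The ten regimes}

We place an irregular singular point at $x=\infty$ and describe all the singularities by a quadratic differential $(U+\sigma P)P^{-2}dx^2$, where $\sigma$ is the accessory parameter and
\begin{align*}
r=3:&\quad P=1,&&U=\Lambda_6x^4+\Lambda_5x^3+\Lambda_4x^2+\Lambda_3x,\\
r=2:&\quad P=x,&&U=\Lambda_4x^4+\Lambda_3x^3+\Lambda_2x^2+d_0,\\
r=1:&\quad P=x^2-p,&&U=\Lambda_2P^2+\Lambda_1xP+d_1x+d_0.
\end{align*}
We put $p=0$ for $r>1$, and abbreviate $\delta_1=\delta_{r,1}$, $\delta_3=\delta_{r,3}$. The data depend on a time $s$ by
\begin{equation}\label{eq:flow}
\Lambda_n'=(n-r+1)\Lambda_{n+r-1},\qquad p'=d_0'=d_1'=0.
\end{equation}
From now on a prime on a function of $s$ denotes $\partial_s$. The Painlev\'e time is $t=2s,\ s,\ e^s$ for $r=3,2,1$, respectively. The regimes are listed in Table \ref{tab}, where any choice of the roots is allowed.

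\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{l|l|l|l|c|l|l|l}
 &$P$&$U$&$x_0$&$\rho$&$R$&$\gamma$&$1/\ep$\\\hline
I&$1$&$4x^3+2tx$&$(-t/6)^{1/2}$&2&$4(x+2x_0)$&$\gamma^4=48x_0$&$12\gamma x_0$\\
$\mathrm{II}_a$&$1$&$x^4+tx^2+2\theta x$&$0$&2&$x^2+t$&$\gamma^4=4t$&$\ii\gamma^3$\\
$\mathrm{II}_b$&$x$&$-\frac12(x^3+tx^2)+d_0$&$0$&1&$-\frac12(x+t)$&$\gamma^2=-2t$&$2\gamma^3$\\
III$(D_6)$&$x^2-\frac14$&$txP+d_1x+d_0$&$\frac12$&1&$t(x+\frac12)$&$\gamma^2=4t$&$4\gamma$\\
III$(D_7)$&$x^2$&$tx^3+d_1x+\frac14$&$(2t)^{-1/3}$&2&$t(x+\frac12x_0)$&$\gamma^4=12t^2$&$6\gamma x_0$\\
III$(D_8)$&$x^2$&$tx^3+x$&$t^{-1/2}$&2&$tx$&$\gamma^4=4x_0^{-5}$&$4\gamma x_0$\\
$\mathrm{IV}_a$&$x$&$x^2(x+t)^2+2\theta x^2+d_0$&$-t/3$&2&$x(x+\frac43t)$&$\gamma^4=-12$&$\gamma t$\\
$\mathrm{V}_a$&$x^2-\frac14$&$\frac14t^2P^2+\theta txP+d_1x+d_0$&$0$&2&$\frac14t^2P$&$\gamma^4=-4t^2$&$\gamma$\\\hline
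$\mathrm{IV}_b$&$x$&as in $\mathrm{IV}_a$&$0$&1&$(x+t)^2$&$\gamma=2t$&$-2\sqrt2\,t^3$\\
$\mathrm{V}_b$&$x^2-\frac14$&as in $\mathrm{V}_a$&$\frac12$&1&$\frac14t^2(x+\frac12)^2$&$\gamma=t$&$-t^2$
\end{tabular}
\caption{The large-time regimes. In each of them $\ep\to0$ as $t\to\infty$.}\label{tab}
\end{table}

In each row there is a $\sigma_*$ such that $U+\sigma_*P$ equals $(x-x_0)^2R(x)$ plus the terms containing the free parameters $\theta,d_0,d_1$. We have $\rho=1$ if $P(x_0)=0$, and $\rho=2$ otherwise. Put
\[
w=\frac1{\gamma(x-x_0)}+w_\infty ,
\]
where $w_\infty=1/(2t^2)$ in $\mathrm{IV}_b$, $w_\infty=1/t$ in $\mathrm V_b$, and $w_\infty=0$ in the other rows. Let $\cP(w)$ be the monic polynomial of degree $\rho+2$ whose roots correspond to $x=\infty$, with multiplicity $r+1$, and to the zeros of $P$ other than $x_0$. Define a polynomial $\cU(w)$ by
\[
(U+\sigma_*P)P^{-2}dx^2=\cU\,\cP^{-2}dw^2 .
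\]
Substitution shows that in all rows
\begin{equation}\label{eq:red}
\cP=w^{\rho+2}+o(1),\qquad \cU\equiv w^2/4+o(1)\pmod{w^{\rho+2}}.
\end{equation}
In the first eight rows $\cP$ is homogeneous in $(w,\ep)$, and
\begin{equation}\label{eq:nonsplit}
\cU=\tfrac14(w-a_+\ep)(w-a_-\ep)+(\text{terms of degree}\ge\rho+2\text{ in }w,\ep),\qquad a_+-a_-=4 .
\end{equation}
The points $a_\pm\ep$ are the images of the zeros of $R$, one of which is $x=\infty$ when $R$ is linear. The constants $\gamma$ and $\ep$ were chosen to produce the numbers $\frac14$ and $4$ in \eqref{eq:nonsplit}. In the last two rows
\begin{equation}\label{eq:split}
\cP=w^{2-r}(w-w_\infty)^{r+1},\qquad(-w_\infty)^{r+1}=-\ep^r .
\end{equation}
Sections 3 and 4 apply without change to data obtained from the first eight rows by rescaling $x$ and $s$ and, for $r=3$, translating $x$. Indeed, these changes preserve \eqref{eq:flow}, $\cP$ and $\cU$.

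\subsection{Definition of the blocks}

Fix $c,\nu\in\C$ and $\hbar\neq0$. Let $W_\nu$ be the irregular Verma module of rank $\rho$ generated by a vector $\ket{I_\nu}$ on which $\hbar L_\rho=-\nu$, $\hbar L_{2\rho}=1/4$, and the other $L_n$ with $n\geq\rho$ vanish. Put $\Delta=U(x_0)/(\partial_xP(x_0))^2$ if $\rho=1$, and $\Delta=0$ if $\rho=2$. There is a unique functional on $W_\nu$ with
\[
\langle I_\nu\rangle=1,\qquad\hbar\langle L_nu\rangle=\delta_{n,0}\Delta\langle u\rangle\quad(n<\rho).
\]

\begin{proposition}\label{prop:Psi}
There is a unique $\Psi_\nu\in(W_\nu)_\K$ with $\langle\Psi_\nu\rangle=1$ such that
\begin{equation}\label{eq:Psi}
\bigl(\hbar\,\cP(w)T(w)-\cU(w)/\cP(w)\bigr)\Psi_\nu\quad\text{has no negative powers of }w.
\end{equation}
Moreover $\Psi_\nu=\ket{I_\nu}+o(1)$, and its coefficients are polynomial in $\nu$.
\end{proposition}

\begin{proof}
Put $\ell_j=\hbar T[\cP w^j]-\Res(w^j\cU/\cP)$ for $j\ge0$, where $\Res$ is the coefficient of $w^{-1}$. The commutator of two of the vector fields $\cP w^j\partial_w$ is divisible by $\cP^2$, so its scalar term vanishes. Hence the $\ell_j$ span a Lie algebra. By \eqref{eq:red}, $\bar\ell_j=\hbar L_{\rho+1+j}-\delta_{j,\rho-1}/4$. Now apply Lemmas \ref{lem:symbol} and \ref{lem:lift}.
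\end{proof}

We shall re-expand fields at the roots of $\cP$. Consider fields $A$ on a module $E$ whose modes span a Lie superalgebra. These are $T$ here, and $T,\cG,f,T^f$ in Section 4. Call $u\in E_\K$ \emph{finite} if, for some $n$, none of the series $\cP^nA(w)u$ has negative powers of $w$.

\begin{lemma}\label{lem:local}
For finite $u$, the series $A(w)u$ has a Laurent expansion at each root of $\cP$. The Laurent coefficients define supercommuting copies of the Lie superalgebra, one for each root, acting on the finite vectors. The expansion of a product of two anticommuting fields is the product of their expansions.
\end{lemma}

\begin{proof}
The power series $\cP^nA(w)u$ has bounded coefficients, so it can be re-expanded at any point which is $o(1)$. Let $g$ be rational with finite poles only at the roots. The residue theorem, applied term by term, shows that $A[g]u$ is the sum of the residues of $gAu$ at the roots. Hence a local mode acts on $u$ as $A[g]$, where $g$ approximates a given monomial at one root and zero at the others, to sufficiently high order.

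The commutation relations of the operators $A[g]$ now show that they preserve finiteness, and they give the commutation relations of the local modes. If $A$ and $\tilde A$ anticommute, then $(\cP^nA)(\cP^n\tilde A)u$ is a power series, and re-expansion is multiplicative.
\end{proof}

A hat denotes a local mode at $x=\infty$ in the coordinate $1/x$. Thus $T(x)=\sum\hat L_nx^{n-2}$. Condition \eqref{eq:Psi} says that at each root of $\cP$, the pole of $(\hbar T-U/P^2)\Psi_\nu\,dx^2$ has order at most the multiplicity of that root. In particular $\hbar\hat L_n\Psi_\nu=\Lambda_n\Psi_\nu$ for $n\ge r$.

Let $u$ be obtained from $\Psi_\nu$ by applying modes $\hat L_n$. Then $\langle T(x)u\rangle$ is rational, and its behaviour at $x_0$ is prescribed by the definition of $\langle\,\cdot\,\rangle$. Therefore
\begin{equation}\label{eq:poly}
P(x)\bigl(\hbar\langle T(x)u\rangle-\langle u\rangle U/P^2\bigr)\quad\text{is a polynomial in }x.
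\end{equation}
For $u=\Psi_\nu$ this polynomial is the constant $\sigma_\nu=\hbar\langle\hat L_{r-1}\Psi_\nu\rangle$. That is,
\begin{equation}\label{eq:acc}
\hbar\langle T(x)\Psi_\nu\rangle=(U+\sigma_\nu P)/P^2 .
\end{equation}

\begin{definition}\label{def:block}
The irregular conformal block $Z(\nu;s)$ is defined by $\hbar(\log Z)'=\sigma_\nu$. It is normalized so that $\log Z$ is a multiple of $\log\ep$ plus an element of $\K$ without constant term.
\end{definition}

Let $V=(\partial_sw)\partial_w$, with the derivative taken at fixed $x$. The vector field $V$ has degree at most $\rho$ in $w$, because $x_0$ is constant when $\rho=1$. Hence we can put $\nabla=\partial_s-T[V]+(\text{a scalar})$, with the scalar chosen so that $\langle\nabla u\rangle=\langle u\rangle'$.

\begin{lemma}\label{lem:flow}
We have $(\nabla-\hat L_{r-1})\Psi_\nu=-(\log Z)'\,\Psi_\nu$ and $\partial_s^nZ=Z\langle\hat L_{r-1}^n\Psi_\nu\rangle$.
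\end{lemma}

\begin{proof}
We have $[\nabla,T[X]]=T[\partial_sX]$ at fixed $x$. So $\nabla$ commutes with the local modes taken in the coordinates $x$ and $1/x$. By \eqref{eq:flow}, for $n\ge r$,
\[
(\hbar\hat L_n-\Lambda_n)(\nabla-\hat L_{r-1})\Psi_\nu=\bigl(\Lambda_n'-(n-r+1)\Lambda_{n+r-1}\bigr)\Psi_\nu=0 .
\]
The conditions at the other roots do not depend on $s$. Thus $(\nabla-\hat L_{r-1})\Psi_\nu$ satisfies \eqref{eq:Psi} and is a multiple of $\Psi_\nu$. Applying $\langle\,\cdot\,\rangle$ identifies the multiple. It follows that $\nabla^n(Z\Psi_\nu)=\hat L_{r-1}^nZ\Psi_\nu$.
\end{proof}

In row I with $\hbar=1$, condition \eqref{eq:Psi} says that $L_3,L_4,L_5$ act by $0,\frac14,\ep$ and the higher modes act by zero. So $Z$ is the block of rank $5/2$ of \cite{PP,IILZ}. The rows with $\rho=1$ give matrix elements of vertex operators.

\begin{proposition}\label{prop:ident}
Let $\rho=1$ and $\hbar=1$. Put $y=1/(t(x+\frac12))$ if $r=1$, and $y=\mathrm{const}/(x+t)$ if $r=2$, and let $z=y(x_0)$. Let $\mathcal F(z)$ be $\braket{d_0-d_1/2|\Phi(z)|\Lambda}$ if $r=1$, and $\braket{0|\Phi(z)|\Lambda}$ if $r=2$. Here $\Phi$ is the operator of Section \ref{sec:vo} with $\lambda=\pm2\Lambda_m^{1/2}\nu$, the sign depending on $\gamma$, and $\Lambda$ denotes the eigenvalues in the coordinate $y$. Then
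\[
\partial_z\log\mathcal F=\Res_{y=z}\ (U+\sigma_\nu P)P^{-2}(dx/dy)^2 .
\]
\end{proposition}

\begin{proof}
In the coordinate $y$ the eigenvalues at $y=0$ do not depend on $t$. Apply $\bra{d_0-d_1/2}$ or $\bra0$ to the first factor of the vector $\Omega$ of Section \ref{sec:vo}. The equations $\ell(X)\Omega=0$ for $X=\cP w^j\partial_w$ become \eqref{eq:Psi}. The two coordinates called $w$ differ by a constant factor, which turns $(\lambda,\Lambda_m)$ into $(-\nu,\frac14)$, and by a translation $o(1)$, which fixes $\langle\,\cdot\,\rangle$. So the resulting vector is a multiple of $\Psi_\nu$. The claim follows from \eqref{eq:acc} and the first identity in \eqref{eq:ward}.
\end{proof}

\section{Bilinear relations}

Let $b^2\ne0,-1$, and put
\begin{equation}\label{eq:param}
Q=b-b^{-1},\quad\kappa=\frac{b+b^{-1}}2,\quad\hbar_1=b\kappa,\quad\hbar_2=\frac\kappa b,\quad
c_\mu=13-6\Bigl(\frac{\hbar_\mu}{\kappa^2}+\frac{\kappa^2}{\hbar_\mu}\Bigr).
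\end{equation}
For $\mu=1,2$ let $Z^{(\mu)}$ be the block with $(c,\hbar)=(c_\mu,\hbar_\mu)$. For $k\in\Z$ define
\[
\Pi_k(\nu)=\prod_{\substack{i,j\ge0,\ i+j\le|k|-2\\ i+j\equiv k\ (2)}}\Bigl(\nu+\operatorname{sgn}(k)\frac{(2i+1)b-(2j+1)b^{-1}}4\Bigr).
\]
Put $A^{(2)}_k(\nu,\Delta)=\Pi_k(\nu)$ and $A_k^{(1)}(\nu,\Delta)=\Pi_k(\nu+\vartheta)\Pi_k(\nu-\vartheta)$, where $\vartheta^2=\Delta+Q^2/16$. Finally, put
\begin{equation}\label{eq:Ck}
C_k=A_k^{(\rho)}(\nu,\Delta)\,\tilde C_k,\qquad
\tilde C_k=\begin{cases}1&\text{in the first eight rows},\\
\Pi_{-k}(-\theta-\nu)&\text{in }\mathrm{IV}_b,\\
A^{(1)}_{-k}(-\theta-\nu,\ d_0-d_1/2)&\text{in }\mathrm V_b.\end{cases}
\end{equation}

\begin{theorem}\label{thm:bil}
Fix $k_0\in\{0,1\}$ and put $Z_k=Z^{(1)}(\nu+\frac{kb}2;s)Z^{(2)}(\nu-\frac k{2b};s)$. For $k\equiv k_0\pmod2$,
\begin{equation}\label{eq:ratio}
Z_k/Z_{k_0}=\ep^{(k^2-k_0)/2}(1+o(1)).
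\end{equation}
Hence the sums $\cD_n$ of Theorem \ref{main2} over these $k$ converge in $Z_{k_0}\K$. They satisfy
\begin{equation}\label{eq:D13}
\cD_1=0,\qquad\cD_3=Q(\delta_1\cD_2+4\delta_3\Lambda_6\cD_0),
\end{equation}
and
\begin{equation}\label{eq:D4}
\cD_4=\begin{cases}
4\Lambda_4\cD_2+8\Lambda_6\cD_0'-4\Lambda_3\Lambda_5\cD_0&(r=3),\\
4\Lambda_2\cD_2-2\Lambda_3\cD_0'+16\Lambda_4d_0\cD_0&(r=2),\\
Q\cD_3+2\cD_2'+(16p\Lambda_2-1)\cD_2-16p\Lambda_2\cD_0'\\
\qquad{}+(4p\Lambda_1^2-4\Lambda_1d_1+16\Lambda_2d_0)\cD_0&(r=1).
\end{cases}
\end{equation}
\end{theorem}

We shall realize $\cD_n$ as a matrix element between a functional $B$ and a vector $\Xi$ for the Neveu--Schwarz algebra. Sections 4.2 and 4.3 decompose $B$ and $\Xi$, and Section 4.4 completes the proof.

\subsection{Free field representation}

Let $E$ be the Fock space of a boson, $[a_m,a_n]=m\delta_{m+n,0}$, and of two anticommuting fermions $\psi,f$ with half-integer modes, $\{\psi_m,\psi_n\}=\{f_m,f_n\}=\delta_{m+n,0}$. It is graded by the level. Put
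\begin{gather*}
J=-w^{-\rho-1}+\sum_na_nw^{-n-1},\qquad a_0=2\nu+(\rho+1)Q/2,\\
\cG=J\psi+Q\partial\psi,\qquad T=\tfrac12\bigl({:}J^2{:}+Q\partial J+{:}\partial\psi\,\psi{:}\bigr),\qquad
T^f=\tfrac12{:}\partial f\,f{:},\qquad H=\ii f\cG .
\end{gather*}
The modes of $T$ and $\cG$ satisfy the Neveu--Schwarz relations
\[
[L_m,\cG_n]=(\tfrac m2-n)\cG_{m+n},\qquad\{\cG_m,\cG_n\}=2L_{m+n}+(\tfrac12-Q^2)(m^2-\tfrac14)\delta_{m+n,0}.
\]
By \cite{BBFLT}, the formulas
\[
2\hbar_1T^{(1)}=T+(2b^2-1)T^f+bH,\qquad2\hbar_2T^{(2)}=T+(2b^{-2}-1)T^f-b^{-1}H
\]
define commuting Virasoro fields with central charges $c_1,c_2$. Note that
\begin{equation}\label{eq:sumdiff}
T^{(1)}+T^{(2)}=T+T^f,\qquad bT^{(1)}-b^{-1}T^{(2)}=H+2QT^f .
\end{equation}

Put $\chi=(f+\ii\psi)/\sqrt2$, $\bar\chi=(f-\ii\psi)/\sqrt2$ and $K=\ii f\psi={:}\bar\chi\chi{:}$. Starting from the vacuum $\ket0$, define $\ket k$ by $\bar\chi_{-k-1/2}\ket k=\ket{k+1}$ and $\chi_{k-1/2}\ket k=\ket{k-1}$. This vector has level $k^2/2$. By the boson--fermion correspondence, the subspace $K_0=k$ is freely generated from it by the $a_{-n}$ and $K_{-n}$ with $n>0$.

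The next decomposition is due to Nagoya \cite{N26b}. We include a proof because we need the operator $\cN_0=-\hbar_1L_\rho^{(1)}$.

\begin{lemma}\label{lem:dec}
Let $E_k$ be the generalized eigenspace of $\cN_0$ with eigenvalue $\nu+kb/2$. Then $E=\bigoplus_{k\in\Z}E_k$. If $\pi_k$ is the projection onto $E_k$, then $u_k=\pi_k\ket k$ is the generating vector of an isomorphism
\[
E_k\cong W^{(1)}_{\nu+kb/2}\otimes W^{(2)}_{\nu-k/(2b)} .
\]
\end{lemma}

\begin{proof}
Up to terms that lower the level, $\cN_0=\nu+bK_0/2$. So $E=\bigoplus E_k$, and $\operatorname{gr}E_k$ is the subspace $K_0=k$. Each $E_k$ is stable under $T^{(2)}$. It is also stable under $T^{(1)}$, because $(\operatorname{ad}L_\rho)^jL_n$ is a multiple of $L_{n+j\rho}$, which kills any given finite-dimensional space when $j$ is large.

For $n\ne0$, the operators $\hbar_\mu L^{(\mu)}_{\rho+n}-\delta_{n,\rho}/4$ have the symbols $-(a_n+bK_n)/2$ and $-(a_n-b^{-1}K_n)/2$. Hence $u_k$, which has the lowest level in $E_k$, is an irregular vector with the stated eigenvalues. The induced map is bijective on the associated graded spaces, since $b+b^{-1}\ne0$.
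\end{proof}

\subsection{Decomposition of the functional}

The modes $L_n,\cG_n$ with $n<\rho$ have the symbols $-a_{n-\rho},-\psi_{n-\rho}$. Together with the $f_n$, $n<0$, they therefore give a PBW basis of $E$. Consequently there is a nonzero functional $B$ of parity $k_0$, unique up to a factor, such that
\begin{equation}\label{eq:B}
BL_n=2\Delta\delta_{n,0}B\quad(n<\rho),\qquad B\cG_n=0\quad(n<\rho-1),\qquad Bf_n=0\quad(n<0).
\end{equation}
It does not vanish on $u_{k_0}$. We have $BH_n=BL^f_n=0$ for $n<\rho$. So the restriction of $B$ to $E_k$ is $B(u_k)\langle\,\cdot\,\rangle\otimes\langle\,\cdot\,\rangle$.

To compute $B(u_k)$ we insert a degenerate field. Recursions of this kind are used for regular modules in \cite{BFT}.

\begin{lemma}\label{lem:inner}
For $k\equiv k_0\pmod2$ we have $B(u_k)=\mathrm{const}\cdot\ii^{-k}A_k^{(\rho)}(\nu,\Delta)$, with a nonzero constant independent of $k$.
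\end{lemma}

\begin{proof}
The field $f$ is primary for both Virasoro algebras, and $(\kappa L^{(\mu)}_{-1})^2f=\hbar_\mu L^{(\mu)}_{-2}f$. Indeed, for $\mu=1$ both sides are
\[
\tfrac12\bigl(f_{-1/2}L_{-2}+\tfrac32(2b^2-1)f_{-5/2}-\ii b\,\cG_{-5/2}\bigr)
\]
applied to the vacuum of the vertex algebra. The case $\mu=2$ follows by $b\mapsto-1/b$.

Fix $k\not\equiv k_0$, and put $\nu_1=\nu+kb/2$ and $\nu_2=\nu-k/(2b)$, so that $\nu_1-\nu_2=k\kappa$. Insert the field of $\exp(\sum_\mu(w_\mu-w)L_{-1}^{(\mu)})f$ at the point $w$ between $B$ and $u_k$. This gives a Taylor series $F(w_1,w_2)$ along the diagonal, with coefficients in $\C((w))$. By the null vectors and the Ward identities, it satisfies a BPZ equation in each variable. In the coordinate $\xi=1/w_\mu$ the equation is
\[
\kappa^2\partial_\xi^2F=\Bigl(\frac{\xi^2}4-\nu_\mu\Bigr)F\quad(\rho=2),\qquad
\kappa^2\partial_\xi^2F+\frac{\hbar_\mu}\xi\partial_\xi F=\Bigl(\frac14-\frac{\nu_\mu}\xi+\frac\Delta{\xi^2}\Bigr)F\quad(\rho=1).
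\]
These are Weber's and Whittaker's equations. The formal solutions $F_\mu^\pm$ are products of $e^{\pm\xi^\rho/(2\rho\kappa)}$, a power of $\xi$, and the series
\[
S_\mu^\pm=\sum_{j\ge0}\frac{(\frac12\pm\frac{\nu_\mu}\kappa)_{2j}}{j!}\Bigl(\pm\frac{\kappa w_\mu^2}2\Bigr)^j
\quad\text{or}\quad
S_\mu^\pm=\sum_{j\ge0}\frac{(\frac12\pm\frac{\nu_\mu+\vartheta}\kappa)_j(\frac12\pm\frac{\nu_\mu-\vartheta}\kappa)_j}{j!}(\pm\kappa w_\mu)^j ,
\]
respectively. No exponential survives on the diagonal, so $F$ is a combination of $F_1^-F_2^+$ and $F_1^+F_2^-$. Therefore
\begin{equation}\label{eq:two}
B(f(w)u_k)=\alpha_-w^{-k}S_1^-S_2^++\alpha_+w^kS_1^+S_2^- .
\end{equation}

Inserting a polynomial in $\cN_0$ next to $B$ amounts to applying the same polynomial in
\[
\nu_1-\hbar_1\bigl(w_1^{\rho+1}\partial_{w_1}+(\rho+1)h_1w_1^\rho\bigr)
\]
to $F$, where $h_1$ is the weight of $f$ for $T^{(1)}$. On $F_1^\pm\C[[w_1]]$ this operator is triangular, with the diagonal entry $\nu+(k\pm1)b/2$. Choose polynomials that approximate the spectral projections to arbitrarily high order. It follows that the two terms of \eqref{eq:two} are $B(\pi_{k-1}f(w)u_k)$ and $B(\pi_{k+1}f(w)u_k)$. Comparing levels gives $\pi_{k\pm1}f_{\mp k-1/2}u_k=u_{k\pm1}/\sqrt2$. Hence $\alpha_\pm=B(u_{k\pm1})/\sqrt2$.

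Let $k\ge0$. The coefficient of $w^k$ in \eqref{eq:two} vanishes by \eqref{eq:B}. Thus $B(u_{k+1})=-e_kB(u_{k-1})$, where $e_k$ is the coefficient of $w^{2k}$ in $S_1^-S_2^+$. To evaluate it we use the identity
\[
(1-y-k)_j\,(y)_{2k-j}=(-1)^j(y)_k\,(y+k-j)_k\qquad(0\le j\le2k).
\]
Put $y=\frac12+\nu_2/\kappa$ and $y_\pm=y\pm\vartheta/\kappa$. Then
\begin{align*}
\rho=2:\quad e_k&=\Bigl(\frac\kappa2\Bigr)^k(y)_k\sum_{j=0}^k\frac{(-1)^j(y+k-2j)_k}{j!\,(k-j)!}=\kappa^k(y)_k,\\
\rho=1:\quad e_k&=\kappa^{2k}(y_+)_k(y_-)_k\sum_{j=0}^{2k}\frac{(-1)^j(y_++k-j)_k(y_-+k-j)_k}{j!\,(2k-j)!}=\kappa^{2k}(y_+)_k(y_-)_k .
\end{align*}
Each sum is a finite difference whose order equals the degree of the polynomial in $j$. Since $\kappa^k(y)_k=\Pi_{k+1}(\nu)/\Pi_{k-1}(\nu)$, we get $e_k=A^{(\rho)}_{k+1}/A^{(\rho)}_{k-1}$.

For $k<0$, use the coefficient of $w^{-k}$ and exchange the indices $1$ and $2$. This gives $B(u_{k-1})=-(A^{(\rho)}_{k-1}/A^{(\rho)}_{k+1})B(u_{k+1})$.
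\end{proof}

\subsection{Decomposition of the vector}

Consider vectors $\Xi\in E_\K$ such that
\begin{equation}\label{eq:Xi}
(\cP T-2\,\cU/\cP)\Xi,\qquad\cP\cG\,\Xi,\qquad f\,\Xi\qquad\text{have no negative powers of }w.
\end{equation}
The last condition says that $\Xi$ contains no $f$. The first two are given by operators $\ell_j$ that span a Lie superalgebra, as in Proposition \ref{prop:Psi}. Their reductions have the symbols $-a_n$ $(n\ge1)$ and $-\psi_n$ $(n\ge\frac32)$. Lemma \ref{lem:lift}, with $A=\C\oplus\C\psi_{-1/2}$, gives a solution of parity $k_0$ that is unique up to a scalar. We take $\Xi=\psi_{-1/2}^{k_0}\ket0+o(1)$.

The series $T^f\Xi$ and $\cP H\Xi=\ii f\cP\cG\Xi$ have no negative powers either. So $\Xi$ satisfies \eqref{eq:Psi} for both $T^{(\mu)}$. By Lemmas \ref{lem:dec} and \ref{lem:lift},
\[
\Xi=\sum_{k\equiv k_0}l_k\,\Psi^{(1)}_{\nu+kb/2}\otimes\Psi^{(2)}_{\nu-k/(2b)},\qquad l_k\in\K .
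\]

\begin{lemma}\label{lem:outer}
We have $l_k=\mathrm{const}\cdot\ep^{(k^2-k_0)/2}(\ii^k\tilde C_k+o(1))$, with a nonzero constant independent of $k$.
\end{lemma}

\begin{proof}
\textbf{Step 1. A shift of the current.}
Conjugation by $\exp(\sum_{n>0}y_na_{-n}/n)$, where $y_n=o(1)$ and $y_n\to0$, replaces $a_n$ by $a_n+y_n$. This operator is $1+o(1)$. We use it to bring the current to the form $J=\tilde Y+J^\circ$, where $J^\circ$ is an unshifted current. A circle marks fields built from $J^\circ$.

In the first eight rows, take
\[
\tilde Y=Y=-\sqrt{(w-a_+\ep)(w-a_-\ep)}\big/\cP .
\]
In the last two rows, take
\[
Y=-\frac w\cP,\qquad\tilde Y=Y+\frac{\alpha}{w-w_\infty},\qquad\alpha=\frac{(r+1)Q}2-2\theta ,
\]
so that $J^\circ$ has the zero mode $a_0-\alpha$. In both cases
\[
T=\tfrac12(\tilde Y^2+Q\partial\tilde Y)+\tilde YJ^\circ+T^\circ,\qquad\cG=\tilde Y\psi+\cG^\circ,\qquad H=\tilde YK+H^\circ .
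\]

In the last two rows $Y\,dw$ is $2(x+t)dx$ or $t\,dx$. The value of $\alpha$ makes $\frac12\cP(\tilde Y^2+Q\partial\tilde Y)-2\,\cU/\cP$ regular at $w_\infty$. So in these rows the first condition of \eqref{eq:Xi} becomes
\begin{equation}\label{eq:splitcond}
(\tilde YJ^\circ+T^\circ)[\cP w^j]\,\Xi=\delta_1\delta_{j,0}\,(2d_0-d_1)\,\partial_w\cP(0)\,\Xi\qquad(j\ge0).
\end{equation}

\medskip\noindent\textbf{Step 2. A filtration.}
Give a vector $\ep^nu$, with $u$ of level $d$, the \emph{weight} $d-n$. For a field $A$ of conformal dimension $h$ built from $J^\circ,\psi,f$, the operator $A[\ep^nw^m]$ has weight $h-1-n-m$. The part of top weight is computed by putting $w=\ep\xi$ and letting $\ep\to0$.

By \eqref{eq:nonsplit}, or by \eqref{eq:split} and \eqref{eq:splitcond}, the operator $\ell_j$ whose reduction has the symbol $-a_n$ or $-\psi_n$ has weight at most $-n$. It follows that $\Xi$ has weight at most $k_0/2$. Otherwise, take the lowest power of $\ep$ at which this bound fails. The symbol of its coefficient is killed by all these $a_n$ and $\psi_n$. So it has level $k_0/2$, a contradiction. Let $\Theta$ be the part of $\Xi$ of weight $k_0/2$, with $\ep$ set to $1$. It lies in the completion of $E$ with respect to the level.

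The operator $\cN=\hbar_1T^{(1)}[1/Y]$ preserves the summands of Lemma \ref{lem:dec} and equals $\cN_0+o(1)$. So the projections $\pi_k$, conjugated as in Step 1, are its spectral projections modulo any power of $\ep$. Moreover $\cN$ has weight at most $0$. Its part of weight $0$ is
\[
\nu+bK_0/2\quad\text{(first eight rows)},\qquad
\nu+bK_0/2+\hbar_1T^{(1)\circ}[\xi^{1-r}]\quad\text{(last two rows)}.
\]
Modulo a power of $\ep$, the vectors of $E[[\ep^{1/N}]]$ of weight at most $k_0/2$ form a finite-dimensional space. On this space $\pi_k$ is a polynomial in $\cN$. Therefore $\pi_k\Xi=l_k(u_k+o(1))$ has weight at most $k_0/2$. Its top part is $\bar\pi_k\Theta$, where $\bar\pi_k$ is the spectral projection of the displayed operator. Since $u_k$ has level $k^2/2$, we conclude that
\[
l_k=\ep^{(k^2-k_0)/2}(\lambda_k+o(1)),\qquad\lambda_k=\text{the coefficient of }\ket k\text{ in }\bar\pi_k\Theta .
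\]

\medskip\noindent\textbf{Step 3. The first eight rows.}
Here $\lambda_k$ is the coefficient of $\ket k$ in $\Theta$. Since $\Theta$ contains no $f$,
\[
\lambda_k=\ii^k2^{-|k|/2}\omega_{|k|},\qquad\omega_k=\bra0\psi[1]\psi[\xi]\cdots\psi[\xi^{k-1}]\,\Theta .
\]
Write $\xi=\frac12(a_++a_-)+\zeta+\zeta^{-1}$. Then $\sqrt{(\xi-a_+)(\xi-a_-)}=\zeta-\zeta^{-1}$. The top part of the second condition in \eqref{eq:Xi} says that $\psi[\zeta^n-\zeta^{-n}]\Theta=0$ for $n\ge1$.

Let $k\ge2$. In $\omega_k$ we may replace $\xi^{k-1}$ by the monic polynomial $\zeta^{k-1}+\zeta^{1-k}$, and hence by $2\zeta^{1-k}$. The operator $\psi[\zeta^{1-k}]$ kills $\bra0$. Its anticommutator with $\psi[\xi^j]$ is $\delta_{j,k-2}$ for $j\le k-2$. Thus $\omega_k=2\omega_{k-2}$, and $\lambda_k=\mathrm{const}\cdot\ii^k$.

\medskip\noindent\textbf{Step 4. The last two rows.}
By \eqref{eq:split}, the current tends to $J=\xi^{r-1}+J^\circ$. In this realization the top parts of \eqref{eq:Xi} and \eqref{eq:splitcond} read
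\[
L_n\Theta=\delta_1\delta_{n,0}(2d_0-d_1)\Theta\quad(n>-r),\qquad\cG_n\Theta=0\quad(n>1-r),\qquad f_n\Theta=0\quad(n>0).
\]
Let $\tilde E$ be the module of Section 4.1 with $(\rho,\nu)$ replaced by $(r,-\theta-\nu)$. Its zero mode is $Q-(a_0-\alpha)$. Pair $\tilde E$ with $E$ so that the vacua pair to $1$ and the transposes of $a_n$ $(n\ne0)$, $\psi_n$, $f_n$ are $-a_{-n}$, $-\psi_{-n}$, $-f_{-n}$. The transposes of $L_n,\cG_n,L_n^{(\mu)}$ are then $L_{-n},\cG_{-n},L^{(\mu)}_{-n}$. Also $(\ket{-k},\ket k)=(-1)^k$.

Hence $\tilde B=(\,\cdot\,,\Theta)$ is a nonzero functional on $\tilde E$ of the form \eqref{eq:B}. Up to an additive constant, the top part of $\cN$ is $\hbar_1L^{(1)}_{-r}$. So $\bar\pi_k$ is the transpose of the projection of $\tilde E$ onto $\tilde E_{-k}$. We obtain $\lambda_k=(-1)^k\tilde B(\tilde u_{-k})$, and Lemma \ref{lem:inner} completes the proof.
\end{proof}

\subsection{Derivation of the bilinear equations}

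We now use the local modes at $x=\infty$ given by Lemma \ref{lem:local}. Put $g_j=\hat\cG_{r-1/2+j}$ and $\phi_j=\hat f_{-j-1/2}$. By \eqref{eq:sumdiff},
\[
\sH:=b\hat L^{(1)}_{r-1}-b^{-1}\hat L^{(2)}_{r-1}=\ii\sum_{j\in\Z}\phi_jg_j+2Q\hat L^f_{r-1}.
\]
Conditions \eqref{eq:Xi} give
\begin{equation}\label{eq:right}
\hat L_n\Xi=2\Lambda_n\Xi\ \ (n\ge r),\qquad g_j\Xi=0\ \ (j>0),\qquad\phi_j\Xi=0\ \ (j<0),\qquad\hat L^f_{r-1}\Xi=0 .
\end{equation}
Let $u$ be obtained from $\Xi$ by applying hatted modes. As in \eqref{eq:poly}, the functions $B(f(x)u)$, $P\,B(\cG(x)u)$ and $P\,B(T(x)u)-2B(u)U/P$ are polynomials in $x$. Hence on such vectors
\begin{equation}\label{eq:left}
\begin{gathered}
B\phi_j=0\quad(j\ge0),\qquad B(g_j-p\,g_{j+2})=0\quad(j\le-2),\\
B(\hat L_n-p\hat L_{n+2})=2U_nB\quad(n\le r-2),
\end{gathered}
\end{equation}
where $U_n$ is the coefficient of $x^{n-r+1}$ in the expansion of $U/P$ at infinity.

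\begin{lemma}\label{lem:hirota}
Relations \eqref{eq:right} and \eqref{eq:left} imply that \eqref{eq:D13} and \eqref{eq:D4} hold with $B(\sH^n\Xi)$ in place of $\cD_n$ and $B(\sH^n\hat L_{r-1}\Xi)$ in place of $\cD_n'$.
\end{lemma}

\begin{proof}
Put $\lambda_0=2\Lambda_{2r}$ and $\lambda_1=2\Lambda_{2r-1}$. We use
\[
\{\phi_i,\phi_j\}=\delta_{i+j,-1},\qquad[2\hat L_{r-1}^f,\phi_j]=(2j+2-r)\phi_{j-r+1},\qquad\{g_i,g_j\}=2\hat L_{2r-1+i+j}.
\]
The central term of the last relation vanishes in every instance needed below. We find successively
\begin{align*}
\sH\Xi&=\ii\phi_0g_0\Xi,\\
\Xi_2:=(\sH^2-\delta_1Q\sH)\Xi&=(g_{-1}g_0+2\lambda_0\phi_1\phi_0)\Xi,\\
\sH\Xi_2&=\ii\phi_0\bigl(2g_0\hat L_{2r-2}-\delta_1g_0-\lambda_1g_{-1}+2\lambda_0g_{-2}\bigr)\Xi\\
&\quad+\ii\phi_1(2\lambda_1g_0-4\lambda_0g_{-1})\Xi+2\ii\lambda_0\phi_2g_0\Xi+2\lambda_0Q(4\delta_1\phi_1\phi_0+\delta_3)\Xi .
\end{align*}
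Applying $B$ gives \eqref{eq:D13} and $\cD_2=B(g_{-1}g_0\Xi)$. Likewise $\cD_2'=B(g_{-1}g_0\hat L_{r-1}\Xi)$.

For $j\ge0$ and a vector $u$ containing no $\phi$ we have $B(\sH\,\ii\phi_ju)=B(g_{-j-1}u)$. Therefore
\begin{align*}
\cD_4-\delta_1Q\cD_3=B\bigl(&(2g_{-1}g_0\hat L_{2r-2}-\delta_1g_{-1}g_0-\lambda_1\hat L_{2r-3}+4\lambda_0\hat L_{2r-4}\\
&+2\lambda_1g_{-2}g_0-6\lambda_0g_{-2}g_{-1}+2\lambda_0g_{-3}g_0)\,\Xi\bigr).
\end{align*}
By \eqref{eq:left}, the second line contributes $p\,(2\lambda_1^2\cD_0-12\lambda_0\cD_0'+8\lambda_0\cD_2)$. It remains to insert $B(\hat L_0\Xi)=2d_0\cD_0$ for $r=2$, and, for $r=1$,
\[
B(\hat L_{-1}\Xi)=2(p\Lambda_1+d_1)\cD_0,\qquad B(\hat L_{-2}\Xi)=p\cD_0'+2d_0\cD_0 .
\]
This gives \eqref{eq:D4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bil}]
The coefficients of $\log Z^{(\mu)}$ are polynomial in $\nu$, so we may assume that all $\tilde C_k\ne0$. Let $\nabla$ be the tensor product of the two connections of Lemma \ref{lem:flow}. The proof of that lemma, applied to $T+T^f$, shows that $(\nabla-\hat L^{(1)}_{r-1}-\hat L^{(2)}_{r-1})\Xi$ satisfies \eqref{eq:Xi}. So this vector is a multiple of $\Xi$. Taking components, we see that $(\log l_k-\log Z_k)'$ does not depend on $k$.

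Thus $l_k/l_{k_0}$ is a constant multiple of $Z_k/Z_{k_0}$. Since $\log(Z_k/Z_{k_0})$ has no constant term, Lemma \ref{lem:outer} gives \eqref{eq:ratio} and shows that $l_k$ is proportional to $\ii^k\tilde C_kZ_k$. By Lemma \ref{lem:inner}, $l_kB(u_k)$ is then proportional to $C_kZ_k$. Lemma \ref{lem:flow} now yields
\begin{equation}\label{eq:real}
\partial_s^m\cD_n=\mathcal Z\cdot B(\sH^n\hat L_{r-1}^m\Xi),
\end{equation}
with a factor $\mathcal Z$ independent of $m$ and $n$. Lemma \ref{lem:hirota} finishes the proof.
\end{proof}

\section{Painlev\'e $\tau$ functions}

\subsection{Painlev\'e equations in $\sigma$ form}

Put $\sigma=\tau'/\tau$, $v=\sigma'-2p\Lambda_2$ and $U+\sigma P=\sum_{j=0}^4q_jx^{4-j}$. Define
\begin{gather*}
\mathcal C=4(q_2-v)(v^2-4q_0q_4)-4q_1q_3v+4q_0q_3^2+4q_1^2q_4,\\
\mathcal I=(\sigma''-\delta_1\sigma'-2\delta_3\Lambda_6)^2-\mathcal C .
\end{gather*}
The equation $\mathcal I=0$ is the $\sigma$ form of the Painlev\'e equation in every row of Table \ref{tab}. With a dot for $d/dt$ and $S=\sigma-t\dot\sigma$, it reads
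\begin{align*}
\mathrm{P_I}:&\quad\ddot h^2+4\dot h^3+2(t\dot h-h)=0,\\
\mathrm{P_{II}}:&\quad\ddot h^2+4\dot h^3+2\dot h(t\dot h-h)=\theta^2/4,\\
\mathrm{P_{III}}:&\quad(t\ddot\sigma)^2=4(\dot\sigma^2-p)S-4d_1\dot\sigma+4d_0,\\
\mathrm{P_{IV}}:&\quad\ddot\sigma^2=4S^2-4(\dot\sigma-2\theta)(\dot\sigma^2-4d_0),\\
\mathrm{P_V}:&\quad(t\ddot\sigma)^2=S^2+(4\dot\sigma^2-4d_0-\theta^2)S-4\theta d_1\dot\sigma+d_1^2+4\theta^2d_0 .
\end{align*}
Here $\sigma=2h$ in I, $\sigma=2h+t^2/4$ in $\mathrm{II}_a$, and $\sigma=h$, $d_0=\theta^2/4$ in $\mathrm{II}_b$. The function $\sigma_{\mathrm V}$ of \cite{NN} is $\sigma-2d_0-\theta^2/2$, with $\theta_t^2=d_0+d_1/2$ and $\theta_0^2=d_0-d_1/2$.

\subsection{Expansion of $\tau$ functions at $t=\infty$}\label{sec:exp}

Let $c=\hbar=1$ and $\vartheta^2=\Delta$. Put
\[
C(\nu)=G(1+\nu)\quad(\rho=2),\qquad C(\nu)=\prod_\pm G(1+\nu\pm\vartheta)\quad(\rho=1).
\]
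In $\mathrm{IV}_b$ multiply this by $G(1-\theta-\nu)$, and in $\mathrm V_b$ by $\prod_\pm G(1-\theta-\nu\pm\theta_0)$.

By \eqref{eq:ratio} with $b=1$, we have $Z(\nu+n)/Z(\nu)=X_0^n\ep^{n^2}(1+o(1))$. Here $X_0$ is a power of $\ep$ times the exponential of a polynomial in $\ep^{-1/N}$. For generic $\nu$ we treat $X=e^{2\pi\ii\eta}X_0C(\nu+1)/C(\nu)$ as an indeterminate with $X'/X=X_0'/X_0$. For the series $\tau$ of Theorem \ref{main3}, the quotient $\tau/(C(\nu)Z(\nu))$ is then a unit of $\C[\nu,X^{\pm1}][[\ep^{1/N}]]$. This defines $\sigma$.

\begin{theorem}\label{thm:tau}
In each row of Table \ref{tab}, the series $\tau$ satisfies $\mathcal I=0$.
\end{theorem}

\begin{proof}
\textbf{Step 1. The third-order equation.}
For $b=1$, the relation $G(1+x)=\Gamma(x)G(x)$ shows that $C_k$ is proportional to $C(\nu+k/2)C(\nu-k/2)$ for $k$ of fixed parity. So the coefficient of $e^{2\pi\ii j\eta}$ in the Hirota derivative $D^n\tau\cdot\tau$ is a multiple of $\cD_n$, taken at $\nu+j/2$ with $k_0\equiv j$. The multiple is independent of $n$ and $s$. Hence \eqref{eq:D4} holds for $\cD_n=D^n\tau\cdot\tau$. We have
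\[
\frac{\cD_2}{2\tau^2}=\sigma',\qquad\frac{\cD_4}{2\tau^2}=\sigma'''+6\sigma'^2,\qquad\frac{\cD_6}{2\tau^2}=\sigma^{(5)}+30\sigma'\sigma'''+60\sigma'^3 .
\]
So \eqref{eq:D4} becomes
\begin{equation}\label{eq:third}
\sigma'''-\delta_1(2\sigma''-\sigma')=-6v^2+4q_2v+8q_0q_4-2q_1q_3=\tfrac12\partial_v\mathcal C .
\end{equation}
By \eqref{eq:flow}, $\mathcal C'=2\delta_1\mathcal C+(\sigma''-\delta_1\sigma'-2\delta_3\Lambda_6)\partial_v\mathcal C$. Therefore $\mathcal I'=2\delta_1\mathcal I$. It remains to show that the constant of integration is zero.

\medskip\noindent\textbf{Step 2. A relation of order six.}
After the modes $\phi_j$ are contracted, $B(\sH^6\Xi)$ is a finite sum of matrix elements of products of six modes $g_j$. Give $g_j$ the degree $\frac12$ and $\hat L_n$ the degree $1$. Order the products by the PBW theorem, with the operators of \eqref{eq:left} on the left and those of \eqref{eq:right} on the right. Only $\hat L_{r-1}^m$ and $g_{-1}g_0\hat L_{r-1}^m$ remain in the middle. By \eqref{eq:real},
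\begin{equation}\label{eq:six}
\cD_6=\sum_{m\le2}\alpha_m\partial_s^m\cD_2+\sum_{m\le3}\beta_m\partial_s^m\cD_0 .
\end{equation}
The coefficients are polynomials in $p$ and the data $\Lambda_n,d_0,d_1$, and these polynomials depend only on $r$. Their degrees in the data are at most $2-m$ and $3-m$, respectively.

Divide \eqref{eq:six} by $2\tau^2$ and eliminate $\sigma'''$ and its derivatives by \eqref{eq:third}. The only term that is not affine in $\sigma''$ is $-12\sigma''^2$, which comes from $\sigma^{(5)}$. Hence \eqref{eq:six} takes the form
\[
\mathcal I=F(\sigma,\sigma',\sigma''),
\]
where $F$ is polynomial in its arguments, $p$ and the data, and has degree at most one in $\sigma''$.

Give the data, $\sigma$ and $\sigma'$ the degree $1$, and $\sigma''$ the degree $\frac32$. Modulo \eqref{eq:third}, differentiation raises the degree by at most $\frac12$. So $F$ has degree at most $3$. For $r=3$, $F$ is also homogeneous of weight $12$, if $\Lambda_n$ has weight $n$ and $\sigma$ and $\partial_s$ have weight $2$. We claim that $F=0$.

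\medskip\noindent\textbf{Step 3. $F$ depends only on $p$ and the data.}
Consider the rows $\mathrm{II}_a$, $\mathrm{IV}_a$, $\mathrm V_a$ and their rescalings and translations. For $r=3,2,1$, respectively, their parameters are Zariski dense. Evaluate \eqref{eq:acc} at $x_0$, where the left side is $\gamma^2\langle L_2\Psi_\nu\rangle$. This gives
\[
\sigma_\nu=\bar\sigma+\omega(\nu+o(1)),\qquad\bar\sigma=-U(x_0)/P(x_0),\qquad\omega=-\gamma^2P(x_0).
\]
In these rows $\omega$ has the order of $\ep^{-2}\cdot\ep'/\ep$, so $X'/X=\omega(1+o(1))$. Since $\tau/(C(\nu)Z(\nu))=1+\ep(X+\nu/X+o(1))$, we obtain
\begin{equation}\label{eq:lead}
\frac{\sigma-\bar\sigma}\omega=\nu+o(1),\qquad\frac{\sigma'-\bar\sigma'}{\ep\omega^2}=X+\frac\nu X+o(1),\qquad
\frac{\sigma''-\bar\sigma''}{\ep\omega^3}=X-\frac\nu X+o(1).
\end{equation}

The constants of the differential ring $\C[\nu,X^{\pm1}]((\ep^{1/N}))$ are the polynomials in $\nu$. So $\mathcal I=\iota(\nu)e^{2\delta_1s}$ with $\iota\in\C[\nu]$. After multiplication by $\tau^6$, this identity holds for each Fourier coefficient in $\eta$. The shift $\nu\mapsto\nu+1$ only multiplies $\tau$ by $e^{-2\pi\ii\eta}$. Hence $\iota$ is periodic, and therefore constant.

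Now $F-\iota e^{2\delta_1s}$ is a polynomial over $\K$ in the three left sides of \eqref{eq:lead}. It is affine in the third and vanishes on our solution. If it were nonzero, its part of lowest order in $\ep$ would give a nontrivial polynomial relation
\[
F_1(\nu,X+\nu/X)\,(X-\nu/X)+F_0(\nu,X+\nu/X)=0
\]
over $\C$. The involution $X\mapsto\nu/X$ shows that this is impossible. By density, $F$ does not depend on $\sigma,\sigma',\sigma''$.

\medskip\noindent\textbf{Step 4. Free fields.}
Let $A=\alpha_0x^2+\alpha_1x+\alpha_2$ be any quadratic polynomial, and define $U$ and $\sigma$ by $U+\sigma P=A^2$. Take the Fock space at $x=\infty$ with $Q=0$, vanishing zero mode, and current $J=2A/P+J^\circ$. The vacuum $\Xi$ and the vacuum coefficient $B$ satisfy \eqref{eq:right} and \eqref{eq:left}.

Here $T^{(1)}$ and $T^{(2)}$ are the stress tensors of the independent bosons $(J\pm K)/\sqrt2$. So the matrix elements $B(\sH^n\hat L_{r-1}^m\Xi)$ are $\partial_s^mD^n\tau\cdot\tau$, for the Taylor series $\tau=B(e^{s\hat L^{(1)}_{r-1}}\Xi)$. Thus $\mathcal I=F$ holds for this $\tau$ as well.

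The vector $e^{s\hat L^{(1)}_{r-1}}\Xi$ is a coherent state for the first creation mode of its boson. Hence $U+\sigma P$ remains a square $A^2$, with $A'=\alpha_0P$. This gives $v=2\alpha_0\alpha_2$ and $\sigma''=\delta_1\sigma'+2\delta_3\Lambda_6$. Consequently $\mathcal C=\mathcal I=0$.

So $F$ vanishes on all data that come from squares. These are dense in the irreducible hypersurface
\begin{align*}
r=3:&\quad8\Lambda_6^2\Lambda_3=\Lambda_5(4\Lambda_6\Lambda_4-\Lambda_5^2),\\
r=2:&\quad64\Lambda_4^3d_0=(4\Lambda_4\Lambda_2-\Lambda_3^2)^2,\\
r=1:&\quad4\Lambda_2^2d_1^2=\Lambda_1^2(4\Lambda_2d_0-p\Lambda_1^2).
\end{align*}
The first equation has weight $15>12$. The other two have degree $4>3$ in the data. Hence $F=0$, and $\mathcal I=0$ in all ten rows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In III$(D_6)$ take $d_1=\theta_1\theta_2$ and $d_0=(\theta_1^2+\theta_2^2)/4$. Proposition \ref{prop:ident} applies with $z=1/t$ and $\Lambda=(1,0)$. It gives
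\[
t\partial_t\log\mathcal F=\sigma_\nu+t/2+\theta_1\theta_2 .
\]
In $\mathrm{II}_b$ take $d_0=\theta^2/4$ and $y=-2^{1/3}/(x+t)$. Then $\Lambda=(0,1,0)$ and
\[
\partial_t\log\mathcal F=\sigma_\nu+\theta^2/(2t).
\]
For a suitable sign of $\gamma$ we have $\beta=-2\lambda/m=4\nu/m$, where $m=1$ or $3$. In both cases $\ep=\pm z^{m/2}/8$.

By \eqref{eq:ratio}, the exponent of $\ep$ in $Z(\nu)$ is $\nu^2$ plus an affine function of $\nu$. Hence $Z(\nu)$ equals $8^{-\nu^2}t^{-\theta_1\theta_2}e^{-t/2}\mathcal F$ or $8^{-\nu^2}t^{-\theta^2/2}\mathcal F$, up to factors that can be absorbed into $\eta$ and the normalization of $\tau$. Now apply Theorem \ref{thm:tau}.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Write $[\ell_i,\ell_j]=\sum_kc_{ij}^k\ell_k$. The $\bar\ell_k$ are linearly independent, so the $c_{ij}^k$ contain no negative powers of $\ep$. The symbols supercommute, so the reductions $\bar c_{ij}^k$ vanish unless $d_k>d_i+d_j$.

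Call a finitely supported family $(e_j)$ in $E$ \emph{closed} if
\[
\bar\ell_ie_j-(-1)^{|\ell_i||\ell_j|}\bar\ell_je_i=\sum_k\bar c_{ij}^ke_k .
\]
We claim that a closed family has the form $(\bar\ell_je)$ with $\deg e\le d:=\max_j(\deg e_j+d_j)$. The right side above has degree less than $d-d_i-d_j$. Hence the symbols of the $e_j$ in degrees $d-d_j$, divided by the multiples in (i), form a closed polynomial one-form in the $p_j$. By the Poincar\'e lemma it has a primitive of degree $d$. Subtracting the images of a lift of this primitive under the $\bar\ell_j$ leaves a closed family with smaller $d$. The claim follows by induction.

Apply the claim to $(\bar\ell_ja)$, where $a$ is a lift of a homogeneous element of $A$. This shows that the joint kernel of the $\bar\ell_j$ has associated graded space $A$.

Now suppose that $\ell_ju=O(\ep^n)$ for all $j$, with $n>0$. The coefficients of $\ep^n$ in the $\ell_ju$ form a closed family, by (ii) and (iii). So they can be removed by adding a multiple of $\ep^n$ to $u$. Iterating gives the required lift. Conversely, the lowest coefficient of any solution is killed by all $\bar\ell_j$. Hence the lifts of a basis span the joint kernel over $\K$.
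\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} \emph{Refined Argyres--Douglas free energies from geometry, matrix models and irregular blocks}, preprint, arXiv:2612.36402.
\bibitem{AF} A. Astashkevich and D. Fuchs, \emph{Asymptotics for singular vectors in Verma modules over the Virasoro algebra}, Pacific J. Math. \textbf{177} (1997), 201--209.
\bibitem{BBFLT} A. Belavin, M. Bershtein, B. Feigin, A. Litvinov and G. Tarnopolsky, \emph{Instanton moduli spaces and bases in coset conformal field theory}, arXiv:1111.2803.
\bibitem{BFT} M. Bershtein, B. Feigin and A. Trufanov, \emph{Highest-weight vectors and three-point functions in GKO coset decomposition}, arXiv:2404.14350.
\bibitem{BS} M. Bershtein and A. Shchechkin, \emph{Bilinear equations on Painlev\'e $\tau$ functions from CFT}, arXiv:1406.3008.
\bibitem{BLMST} G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, \emph{On Painlev\'e/gauge theory correspondence}, arXiv:1612.06235.
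\bibitem{BST} G. Bonelli, A. Shchechkin and A. Tanzini, \emph{Refined Painlev\'e/gauge theory correspondence and quantum tau functions}, arXiv:2502.01499; see also arXiv:2512.25051.
\bibitem{FF} B. Feigin and D. Fuchs, \emph{Representations of the Virasoro algebra}, in Representation of Lie Groups and Related Topics, Gordon and Breach, 1990.
\bibitem{GT} D. Gaiotto and J. Teschner, \emph{Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories}, arXiv:1203.1052.
\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, \emph{Conformal field theory of Painlev\'e VI}, arXiv:1207.0787.
\bibitem{GMS} P. Gavrylenko, A. Marshakov and A. Stoyan, \emph{Irregular conformal blocks, Painlev\'e III and the blow-up equations}, arXiv:2006.15652.
\bibitem{IILZ} N. Iorgov, K. Iwaki, O. Lisovyy and Yu. Zhuravlov, \emph{Many-faced Painlev\'e I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches}, arXiv:2505.16803.
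\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.
\bibitem{N15} H. Nagoya, \emph{Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations}, arXiv:1505.02398.
\bibitem{N18} H. Nagoya, \emph{Remarks on irregular conformal blocks and Painlev\'e III and II tau functions}, arXiv:1804.04782.
\bibitem{N26a} H. Nagoya, \emph{Existence and uniqueness of irregular vectors of integer and half-integer ranks for the Virasoro algebra}, arXiv:2605.28002.
\bibitem{N26b} H. Nagoya, \emph{Neveu--Schwarz irregular vertex operators, decomposition theorems, and bilinear operators}, arXiv:2608.12727.
\bibitem{NN} H. Nagoya and H. Nakagawa, \emph{Degeneration limits of Virasoro vertex operators and Painlev\'e $\tau$ functions}, arXiv:2601.11111.
\bibitem{PP} H. Poghosyan and R. Poghossian, \emph{A note on rank $5/2$ Liouville irregular block, Painlev\'e I and the $\mathcal H_0$ Argyres--Douglas theory}, arXiv:2308.09623.
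\end{thebibliography}

\end{document}
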